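\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\rs}{\widehat{\mathbb C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill\rule{2mm}{2.5mm}\medskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{The pinched circles that bound Fatou components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the ways in which the boundary of a periodic Fatou component of a hyperbolic critically finite rational map can be pinched. A lamination of the circle occurs if and only if it is forward invariant under multiplication of angles, the cyclic order of each class is preserved, and the quotient dynamics is expansive. Backward invariance plays no role; for instance, every finite cactus graph bounds a Fatou component. We also prove, for all critically finite maps, the expected statement that a fixed Fatou component which is not a Jordan domain admits an obstructed tuning.
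\end{abstract}

\section{Introduction}

Let $f$ be a rational map of degree at least two. Its {\it Fatou set} is the largest open subset of $\rs$ on which the iterates form a normal family, and the rest of the sphere is the {\it Julia set} $J(f)$. The {\it postcritical set} $P(f)$ is the closure of the union of the forward orbits of the critical values. One calls $f$ {\it critically finite} when $P(f)$ is finite, and {\it hyperbolic} when $P(f)$ misses $J(f)$.

Suppose that $f$ is critically finite and that $\Omega$ is a Fatou component of period $p$. Put $\Sigma=\{|z|>1\}\cup\{\infty\}$, and identify $\T=\R/\Z$ with the unit circle. There are an integer $\delta\geq2$, the {\it degree} of $\Omega$, and a conformal {\it B\"ottcher map} $\phi:\Sigma\to\Omega$ with $f^p(\phi(z))=\phi(z^\delta)$. This map is unique up to a rotation of order $\delta-1$, and it extends continuously to $\T$. The {\it lamination of $\Omega$} is the relation
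\[ t\sim t' \iff \phi(t)=\phi(t'). \]
Thus $\partial\Omega$ is a circle pinched along $\sim$, and the dynamics on it is induced by $\sigma(t)=\delta t$. The component is a Jordan domain exactly when nothing is pinched.

For polynomials the possibilities are known. The basin of infinity is described by Thurston's invariant laminations \cite{Th}, and their realization is treated in \cite{BFH,Po,Ki1,Ki2}. Bounded attracting components are Jordan domains, even without critical finiteness \cite{RY}.

For rational maps, Pilgrim \cite{Pi} showed that a critically finite map with two critical points has only Jordan domains unless it is conjugate to a polynomial; Rees \cite{Re} had treated certain quadratic maps. Pilgrim also found a cubic map with a fixed component whose boundary dynamics is not that of any polynomial. Its lamination is not invariant under pullback, so it lies outside Thurston's theory. Pilgrim and Tan \cite{PT} produced further examples by blowing up arcs. See \cite{DR} for questions about how closely such boundaries must resemble polynomial Julia sets. To our knowledge, no description of the laminations that occur has been given. We give one for hyperbolic maps.

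By a {\it lamination} we mean an equivalence relation on $\T$ which has closed graph, and whose distinct classes have disjoint convex hulls in the closed unit disc. Let $\pi:\T\to X$ be the quotient map. The space $X$ is a locally connected metrizable continuum, and we fix a metric $d$ on it. Call the lamination {\it admissible in degree $\delta$} if:
\begin{itemize}
\item[(A1)] $\sigma$ maps each class into a class, and so induces a map $\tau:X\to X$;
\item[(A2)] on each class, $\sigma$ is injective and preserves cyclic order;
\item[(A3)] $\tau$ is expansive: there is $c>0$ such that $d(\tau^nx,\tau^ny)\leq c$ for all $n\geq0$ implies $x=y$.
\end{itemize}
By compactness, (A3) says that every pair of angles whose orbit stays close enough to the graph of $\sim$ lies on that graph.

\begin{thm}\label{thm:main}
Let $\delta\geq2$. A lamination is the lamination of a periodic Fatou component of degree $\delta$, for some hyperbolic critically finite rational map, if and only if it is admissible in degree $\delta$. The component can always be taken to be fixed.
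\end{thm}

Every hyperbolic map with connected Julia set is conjugate on its Julia set to a critically finite one \cite{Mc}, so the theorem covers all such maps. Nothing in (A1)--(A3) refers to preimages, and this allows many boundaries that polynomials do not have. A {\it cactus} is a finite connected graph in which every edge lies on exactly one simple closed curve.

\begin{cor}\label{cor:finite}
Every lamination with finitely many nontrivial classes which satisfies {\rm(A1)} and {\rm(A2)} is the lamination of a fixed Fatou component. Every cactus is homeomorphic to the boundary of a fixed Fatou component of a hyperbolic critically finite map.
\end{cor}

Our second theorem concerns {\it tuning}, which replaces the dynamics inside a cycle of Fatou components by that of a polynomial. The introduction of \cite{Pi} records the general belief that a component which is not a Jordan domain always admits an obstructed tuning. We prove this, with no assumption of hyperbolicity.

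\begin{thm}\label{thm:tuning}
Let $f$ be a critically finite rational map, and consider a cycle of Fatou components exactly one of which contains a critical point. Suppose that some component of the cycle is not a Jordan domain. Then there is a critically finite polynomial $g$ such that the tuning of $f$ by $g$ along this cycle has a Levy cycle. In particular, this tuning is not equivalent to a rational map.
\end{thm}

The hypothesis on the cycle is the one under which tuning by a single polynomial is defined. It holds for every fixed component.

Most of the work lies in realizing an admissible lamination. We place finitely many polygons, called {\it walls}, in the gaps of the lamination, so that they cut the disc into rooms that are small when measured in $X$. We then extend $z^\delta$ across the unit circle to a branched covering which is injective on each room and has a pole in each wall. Expansiveness is used twice more: to rule out Thurston obstructions, and to show that the resulting rational map has no unwanted pinches. The filling of a wall is a relative of the blowing-up construction of \cite{PT}. The intersection count in our treatment of obstructions also comes from \cite{PT}, and the radial arcs we use are the spiders of \cite{BFH}.

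Two questions are left open. Theorem \ref{thm:main} does not classify the laminations of components with a critical point on the boundary. Theorem \ref{thm:tuning} finds one obstructed tuning, but does not decide which tunings are obstructed.

Section \ref{sec:background} collects the known results that we use. Section \ref{sec:walls} constructs the walls. The two theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:examples} contains the proof of Corollary \ref{cor:finite} and some examples.

\section{Background}\label{sec:background}

\subsection{Critically finite maps}

For a periodic component $\Omega$ as above, the {\it center} is $\phi(\infty)$. It is the only possible postcritical point in $\Omega$. The {\it ray} $R_t=\{\phi(re^{2\pi it}):1<r<\infty\}$ {\it lands} at $\phi(t)$. The next proposition is a standard consequence of expansion in the orbifold metric; see \cite[\S19]{Mi}.

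\begin{prop}[Shrinking]\label{prop:shrink}
Let $f$ be critically finite, and let $K$ be an arc or a closed disc disjoint from $P(f)$. Then the largest diameter of a component of $f^{-n}(K)$ tends to zero. If $f$ is hyperbolic, then it is expansive on $J(f)$ and has no critical point there.
\end{prop}

\subsection{Thurston's theorem}

Let $F$ be an orientation-preserving branched covering of the sphere. Let $M$ be a finite set containing the critical values, with $F(M)\subset M$. A simple closed curve in the complement of $M$ is {\it essential} if each of its sides contains at least two points of $M$. A {\it lift} of a curve is a component of its preimage. Isotopies are taken relative to $M$.

Let $\Gamma$ be a finite family of disjoint, pairwise non-isotopic essential curves. Form the matrix whose $(\gamma',\gamma)$ entry is the sum of $1/\deg(F|_{\tilde\gamma})$ over the lifts $\tilde\gamma$ of $\gamma$ isotopic to $\gamma'$. The family is an {\it obstruction} if this matrix has spectral radius at least one. Every obstruction contains one whose matrix is irreducible.

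We say that $F$ has a {\it Levy cycle} if some essential curve has a lift under an iterate of $F$ which is isotopic to it and maps with degree one. By the Schwarz lemma, this cannot happen for a rational map.

\begin{thm}[Thurston; see \cite{DH,BCT}]\label{thm:thurston}
Suppose that $F$ has a periodic critical point and no obstruction. Then there are a rational map $f$ and orientation-preserving homeomorphisms $h_0,h_1$, isotopic relative to $M$, such that $f\circ h_1=h_0\circ F$.
\end{thm}

We need the following well-known normalization.

\begin{prop}\label{prop:normalize}
In Theorem \ref{thm:thurston}, suppose that $F(z)=z^\delta$ on $\Sigma$ and that $M\cap\Sigma=\{\infty\}$. Let $\Omega$ be the Fatou component of $f$ containing $h_0(\infty)$. Then one can choose a B\"ottcher map $\phi$ of $\Omega$, a number $r>1$, and homeomorphisms $h_n$, $n\geq0$, which agree on $M$ and satisfy
\[ f\circ h_{n+1}=h_n\circ F,\qquad h_n(z)=\phi(z)\ \text{ for } |z|\geq r_n:=r^{1/\delta^n}. \]
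\end{prop}

\pf Isotope $h_0$ to agree near $\infty$ with a B\"ottcher map $\phi$. Near $\infty$ the isotopy from $h_0$ to $h_1$ can then be taken to be a rotation through $\theta$ turns, where $\delta\theta\in\Z$. Twisting $h_0$ near $\infty$ through $u$ turns changes $\theta$ to $\theta-u+u/\delta$. Take $u=\delta\theta/(\delta-1)$. Then $\phi(e^{2\pi iu}z)$ is again a B\"ottcher map, and the isotopy can be made constant near $\infty$. Lifting it repeatedly gives the maps $h_n$. \qed

\subsection{Laminations}

A {\it leaf} is a pair of distinct equivalent angles, and its {\it length} is their distance in $\T$. A point of $X$ is {\it pinched} if its class contains a leaf. A pinched point disconnects $X$, because each complementary arc of its class is a union of classes.

\begin{prop}[Lengths of leaves]\label{prop:length}
Let $L\subset\T\times\T$ be closed and forward invariant under $\sigma\times\sigma$. Suppose that $\sigma t\neq\sigma t'$ for every $(t,t')\in L$ with $t\neq t'$. Then there is $\eta>0$ such that, for every such pair, $\sigma^nt$ and $\sigma^nt'$ are at distance at least $\eta$ for all large $n$.
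\end{prop}

\pf By compactness there is $\eta\in(0,1/(2\delta)]$ such that pairs in $L$ at distance at least $1/(2\delta)$ have images at distance at least $\eta$. Smaller distances are multiplied by $\delta$. So the distance reaches $\eta$ and never falls below it again. \qed

It follows that a set $C$ with $C\times C\subset L$ has at most $1/\eta$ points. It also follows that a periodic pair of distinct angles in $L$ is at distance at least $\eta$.

The union of the convex hulls of the classes is closed. A component $G$ of its complement in the disc is a {\it gap}, and $\overline G\cap\T$ is the {\it basis} of $G$. We recall some elementary facts; compare \cite{Th}.

A gap is the interior of the convex hull of its basis, and the chords on its boundary, its {\it edges}, are leaves. Since no hull enters $G$, distinct edges belong to distinct classes. For the same reason, a nontrivial class that meets the basis contains the ends of an edge and lies in the closed arc behind that edge. Hence the basis is a perfect set. Its image in $X$ is a Jordan curve, which we call the {\it rim} of $G$.

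An angle in the basis whose class is trivial is a {\it free angle} of $G$. All but countably many angles in the basis are free. The basis accumulates at a free angle from both sides, so a free angle belongs to only one gap.

\subsection{Polynomials and tuning}

A {\it critical chord} is a chord whose two ends have the same image under $\sigma$.

\begin{thm}[\cite{Ki2}, extending \cite{BFH}]\label{thm:portrait}
Let $\Theta$ consist of $\delta-1$ pairwise disjoint critical chords with strictly preperiodic ends. Then there is a monic critically finite polynomial $g$ of degree $\delta$, with no periodic critical point in $\C$, such that:
\begin{enumerate}
\item for each chord of $\Theta$, the two corresponding external rays land at a common critical point;
\item the external rays of two periodic angles $t,t'$ land together if no chord of $\Theta$ separates $\sigma^nt$ from $\sigma^nt'$ for any $n\geq0$.
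\end{enumerate}
\end{thm}

Let $\Omega_0,\dots,\Omega_{p-1}$ be a cycle of Fatou components of a critically finite map $f$, and suppose that only $\Omega_0$ contains a critical point. Choose conformal maps $\phi_i:\Sigma\to\Omega_i$, with indices modulo $p$, such that $f(\phi_0(z))=\phi_1(z^\delta)$ and $f\circ\phi_i=\phi_{i+1}$ for $0<i<p$.

Let $g$ be a monic critically finite polynomial of degree $\delta$, translated so that $0$ is a critical point. The homeomorphism $j(w)=(1+|w|)/w$ from $\C$ to $\Sigma$ conjugates $g$ to a map that extends to $\T$ as $\sigma$. The {\it tuning} of $f$ by $g$ is the critically finite branched covering
\[ F=\phi_1\circ j\circ g\circ j^{-1}\circ\phi_0^{-1}\ \text{ on }\Omega_0,\qquad F=f\ \text{ elsewhere}; \]
compare \cite{Re}. We take its postcritical set $P(F)$ as the marked set. Under $\phi_0\circ j$, the external ray of $g$ of angle $-t$ becomes a curve in $\Omega_0$ that tends to the point $\phi_0(t)$.

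\section{Walls}\label{sec:walls}

\noindent{\bf Convention:} In this section $\sim$ is admissible in degree $\delta$, and $c$ is the constant in (A3).

\medskip
By (A3), $\tau$ is injective on every set of diameter at most $c$. By (A2), it maps pinched points to pinched points. By Proposition \ref{prop:length}, the classes are finite.

\begin{prop}[No pinched arcs]\label{prop:noarc}
No arc in $X$ consists entirely of pinched points.
\end{prop}

\pf Call such an arc a {\it pinched arc}. We begin with two observations.

\step{1:} {\it A continuum containing the ends of a pinched arc $\beta$ contains all of $\beta$.} Suppose that an interior point $z$ of $\beta$ does not separate the ends of $\beta$ in $X$. Then some component $O_z$ of $X-\{z\}$ misses $\beta$. These sets $O_z$ are open and pairwise disjoint, so there are only countably many of them. Hence a dense set of points of $\beta$ separate its ends, and the assertion follows.

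In particular, no Jordan curve consists of pinched points. Also, since $X$ is uniformly locally connected, a lower bound on the diameter of a pinched arc gives a lower bound on the distance between its ends.

\step{2:} {\it There is $c'>0$ such that $\diam\tau^n(K)\geq c'$ for all $n\geq0$ and all continua $K$ with $\diam K\geq c$.} Otherwise there are such continua $K_i$ with $\diam\tau^{n_i}(K_i)\to0$. Replacing $K_i$ by one of its images, we may assume that $\diam\tau^k(K_i)<c$ for $1\leq k\leq n_i$. Pass to a subsequence along which $K_i$ converges to a nondegenerate continuum $K$, and $n_i$ is constant or tends to infinity. In the first case, an iterate collapses $K$ to a point. In the second case, $\tau(K)$ is a point by (A3). Both are impossible, since $\tau$ is locally injective.

\medskip
Now let $\alpha$ be a pinched arc. The path $\tau|_\alpha$ is locally injective and passes only through pinched points. If it were not injective, its image would contain a Jordan curve. So $\tau(\alpha)$ is a pinched arc, and by induction every iterate is injective on $\alpha$.

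Divide $\alpha$ into $N$ subarcs. By (A3) and Part 2, for large $n$ the image of each subarc under $\tau^n$ has diameter at least $c'$. By Part 1, the distances between the images of the $N+1$ division points are then bounded below by a positive constant independent of $N$. For large $N$ this contradicts the compactness of $X$. \qed

\begin{prop}[Gaps separate]\label{prop:separate}
If $s\not\sim t$, then there is a gap whose basis meets both components of $\T-\{s,t\}$.
\end{prop}

\pf It suffices to show that the chord from $s$ to $t$ meets a gap. If it does not, send each point of the chord to the class whose hull contains it. This map to $X$ is continuous and has connected fibers, so its image is an arc from $\pi(s)$ to $\pi(t)$. Every interior point of this arc is pinched, contrary to Proposition \ref{prop:noarc}. \qed

\begin{prop}[Preperiodic angles]\label{prop:dense}
There is a finite union $Z$ of periodic cycles of $\sigma$ with the following properties, where $D=\bigcup_{n\geq0}\sigma^{-n}(Z)$.
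\begin{enumerate}
\item Every cycle in $Z$ contains a free angle of some gap.
\item Every angle in $D$ has trivial class.
\item Every arc in $X$ meets $\pi(D)$.
\end{enumerate}
\end{prop}

\pf A rim carries only finitely many periodic pinched points. Indeed, by Proposition \ref{prop:length} each of their classes contains a leaf of length at least $\eta$, and these leaves lie behind distinct edges of the gap.

We claim that there are finitely many arcs $\beta_1,\dots,\beta_m$, each lying in a rim and containing no periodic pinched point, such that every arc of diameter at least $c$ contains one of them.

Let $d(\pi s,\pi t)\geq c$, and take a gap $G$ as in Proposition \ref{prop:separate}. Choose free angles of $G$ in the cyclic order $s,a,a',t,b,b'$. Do this so that the arcs $\beta,\beta'$ of the rim lying over $[a,a']$ and $[b,b']$ contain no periodic pinched point. No leaf crosses a chord joining two free angles of $G$. Hence the four closed arcs into which $a,a',b,b'$ divide $\T$ project to a ring of four continua. Neighbors in this ring meet in one point, and opposite members are disjoint.

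Consider an arc in $X$ from $\pi([b',a])$ to $\pi([a',b])$. It must cross one of the other two continua from end to end, say $\pi([a,a'])$. Each free angle of $G$ between $a$ and $a'$ projects to a point that separates $\pi(a)$ from $\pi(a')$ in this continuum. These points are dense in $\beta$, so the arc contains $\beta$. The same two arcs $\beta,\beta'$ therefore serve for all pairs near $(s,t)$, and the claim follows by compactness.

Next, every arc $\alpha$ has a subarc which some $\tau^n$, $n\geq1$, maps homeomorphically onto one of the $\beta_j$. To see this, shorten $\alpha$ until $\diam\alpha<c$, and take the first $n$ with $\diam\tau^n(\alpha)>c$. Then $\tau^n$ is injective on $\alpha$, and the claim applies to $\tau^n(\alpha)$.

Applying this to each $\beta_i$ defines a self-map of the index set $\{1,\dots,m\}$. If $i$ is periodic under this self-map, then an iterate of $\tau$ maps a subarc of $\beta_i$ homeomorphically onto $\beta_i$. Hence $\beta_i$ contains a periodic point. This point lies on a rim and is not pinched, so it comes from a free periodic angle.

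Choose one such angle for each periodic index, and let $Z$ be the union of their orbits. Every index is eventually periodic, which gives Part 3. Part 2 holds because $\sigma$ is injective on classes. \qed

Fix $Z$ and $D$. A {\it wall} is a convex polygon whose vertices, at least three in number, are free angles of a single gap and lie in $D$. Walls in distinct gaps are disjoint, and no wall meets the hull of a nontrivial class.

Given finitely many walls in distinct gaps, a {\it room} is the closure of a component of their complement in the closed unit disc. Its {\it basis} is its intersection with $\T$. A room is convex, and its boundary consists of nondegenerate arcs of $\T$ alternating with sides of walls.

\begin{prop}[Small rooms]\label{prop:walls}
For every $\rho>0$ there are finitely many walls, in distinct gaps, such that:
\begin{enumerate}
\item every cycle in $Z$ contains a vertex of a wall;
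\item $\diam\pi(B)\leq\rho$ for the basis $B$ of every room;
\item on the basis of every room, $\sigma$ is injective and preserves cyclic order.
\end{enumerate}
\end{prop}

\pf By (A2), each class has a neighborhood in $\T$ on which $\sigma$ is injective and preserves cyclic order. By compactness of $X$, every set $B$ with $\diam\pi(B)$ small enough lies in one of these neighborhoods. So after decreasing $\rho$, Part 3 follows from Part 2.

Let $d(\pi s,\pi t)\geq\rho$. By Propositions \ref{prop:separate} and \ref{prop:dense}, some gap has two free angles in $D$ which separate $s$ from $t$. These two angles also separate all pairs near $(s,t)$. By compactness, finitely many such choices separate all pairs with $d(\pi s,\pi t)\geq\rho$.

Add to the chosen angles one free angle from each cycle of $Z$. Add further free angles from $D$ until each gap involved has at least three. In each of these gaps, let the wall be the convex hull of the chosen angles. A room lies on one side of any chord contained in a wall, which gives Part 2. \qed

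\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose first that $\sim$ is the lamination of a periodic component $\Omega$ of a hyperbolic critically finite map. Its graph is closed because $\phi$ is continuous. Distinct classes have disjoint hulls, since otherwise four rays would give two Jordan curves that meet only at the center and cross there. Condition (A1) is clear.

At a point of $\partial\Omega$ the first return map is an orientation-preserving local homeomorphism that sends rays to rays. The cyclic order of rays about a common landing point is determined by the cyclic order of their angles, and (A2) follows. Finally, $\phi$ identifies $\tau$ with the first return map on $\partial\Omega$, so (A3) follows from Proposition \ref{prop:shrink}.

Conversely, let $\sim$ be admissible. Take $Z$ from Proposition \ref{prop:dense}, and only then take walls from Proposition \ref{prop:walls}, with
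\[ \rho=\frac{c}{|Z|+1}. \]
Let $A$ be the union of the forward orbits of the vertices of the walls. It is a finite subset of $D$, and its periodic points form the set $Z$. Put $M=A\cup\{\infty\}$.

For $a\in A$, the {\it leg} $\ell_a$ is the closed radial segment from $a$ to $\infty$. In each wall choose an interior point, the {\it hub}, and join it to the vertices by straight {\it spokes}. The spokes divide the wall into triangles.

Let $\mathcal G$ be the graph whose edges are the spokes and the legs at the vertices of walls. Its faces correspond to the rooms. The face of a room is made of the room, the sectors of $\Sigma$ over its basis, and the triangles along its sides. We record a fact to be used in Step 4:
\begin{quote}
$(*)$ The two faces along an edge of $\mathcal G$ belong to rooms whose bases have a point in common.
\end{quote}
Indeed, both bases contain the vertex of the wall at which the edge ends.

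\step{Step 1: The branched covering.} Define $F$ as follows.
\begin{itemize}
\item On $\overline\Sigma$, put $F(z)=z^\delta$.
\item Map each side $[a,b]$ of a wall affinely onto the chord $[\sigma a,\sigma b]$. This chord is nondegenerate, since $a$ and $b$ lie in the basis of one room.
\item Let a room have basis $B$. By Part 3 of Proposition \ref{prop:walls}, its boundary is now mapped homeomorphically, preserving orientation, onto the boundary of the convex hull of $\sigma(B)$. Extend $F$ to a homeomorphism of the room onto this hull.
\item Map the spoke at $a$ homeomorphically onto $\ell_{\sigma a}$, sending the hub to $\infty$.
\item The boundary of the triangle on the side $[a,b]$ is now mapped homeomorphically onto the Jordan curve $\ell_{\sigma a}\cup[\sigma a,\sigma b]\cup\ell_{\sigma b}$. Extend $F$ to an orientation-preserving homeomorphism of the triangle onto one of the two discs bounded by this curve.
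\end{itemize}
Since all the pieces preserve orientation, $F$ is a local homeomorphism along every arc where two of them meet. So it is a branched covering, whose critical points lie among $\infty$, the hubs, and the vertices of walls. Its critical values lie in $M$, and $F(M)\subset M$.

Every vertex $a$ of a wall is critical, because the leg and the spoke at $a$ both map onto $\ell_{\sigma a}$. Hence every periodic cycle in $M$ contains a critical point.

\step{Step 2: There is no obstruction.} Suppose that $\Gamma$ is an obstruction with irreducible matrix. For a curve $\gamma$, let $i(\gamma,\ell_a)$ be the least number of points in which a curve isotopic to $\gamma$ meets $\ell_a$. These minima can be attained simultaneously, and we assume that the curves of $\Gamma$ attain them. Put $N(\gamma)=\sum_{z\in Z}i(\gamma,\ell_z)$.

The map $F$ sends $\ell_a$ homeomorphically onto $\ell_{\sigma a}$. Summing over the lifts $\tilde\gamma$ of $\gamma$, we therefore have
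\begin{equation}\label{eq:count}
\sum_{\tilde\gamma}i(\tilde\gamma,\ell_a)\leq i(\gamma,\ell_{\sigma a}),\qquad \sum_{\tilde\gamma}N(\tilde\gamma)\leq N(\gamma).
\end{equation}
By irreducibility, $N$ takes a constant value $N_0$ on $\Gamma$.

We have $N_0>0$. The complement of the legs is a disc, so each $\gamma\in\Gamma$ has $i(\gamma,\ell_a)>0$ for some $a$. For every $k$, the curve $\gamma$ is isotopic to a lift under $F^k$ of some $\gamma'\in\Gamma$. Then $i(\gamma',\ell_{\sigma^ka})>0$ by (\ref{eq:count}), and $\sigma^ka\in Z$ for large $k$.

By (\ref{eq:count}) again, each curve of $\Gamma$ has at most one lift isotopic to a curve of $\Gamma$. The matrix is irreducible with spectral radius at least one, so there is exactly one such lift, and it has degree one. Starting with $\gamma_0\in\Gamma$, we obtain curves $\gamma_n$, each isotopic to a curve of $\Gamma$, such that $F:\gamma_{n+1}\to\gamma_n$ is a homeomorphism.

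Let $\Lambda=\bigcup_{z\in Z}\ell_z$. The curve $\gamma_n$ meets $F^{-n}(\Lambda)$ in exactly $N_0$ points, and it meets the subset $\Lambda$ in at least $N_0$ points. Hence
\[ \gamma_n\cap F^{-n}(\Lambda)=\gamma_n\cap\Lambda, \]
and $F$ maps $\gamma_{n+1}\cap\Lambda$ bijectively onto $\gamma_n\cap\Lambda$. Choose $k$ with $\sigma^k(A)=Z$. For $n>k$, all legs and spokes lie in $F^{-n}(\Lambda)$. So $\gamma_n$ meets no spoke, and meets no leg other than those in $\Lambda$.

Let $q$ be a common period of the angles in $Z$, and take $n>k+q$. The set $\Lambda$ cuts $\gamma_n$ into arcs. Suppose that one of them runs from $\ell_z$ to $\ell_{z'}$. For $0\leq m\leq q$, its image under $F^m$ runs from $\ell_{\sigma^mz}$ to $\ell_{\sigma^mz'}$, and the interior of this image lies in one face of $\mathcal G$. Thus $\sigma^mz$ and $\sigma^mz'$ lie in the basis of one room. By periodicity this holds for all $m\geq0$.

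Since $\rho\leq c$, condition (A3) gives $z\sim z'$. The class of $z$ is trivial, so $z=z'$. Therefore $\gamma_n$ meets only one leg. The complement of the other legs is a disc containing a single point of $M$, so $\gamma_n$ is not essential. This is a contradiction.

\medskip
Theorem \ref{thm:thurston} now gives a rational map $f$. It is critically finite. It is also hyperbolic, because every cycle in $M$ contains a critical point. Let $\Omega$, $\phi$, $h_n$ and $r_n$ be as in Proposition \ref{prop:normalize}. Then $\Omega$ is a fixed Fatou component of degree $\delta$. It remains to identify its lamination.

\step{Step 3: If $t\sim t'$, then $R_t$ and $R_{t'}$ land together.} Let $(t,t')$ be a leaf. All its images are leaves, so their ends avoid $A$. For $s>1$, let $\gamma(t,t';s)$ be the path that runs radially from $se^{2\pi it}$ to the unit circle, follows the chord to $t'$, and runs radially out to $se^{2\pi it'}$. It meets no leg.

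The chord lies in a room, and $F$ maps this room homeomorphically onto a convex set containing the chord $[\sigma t,\sigma t']$. Consider the lift of $\gamma(\sigma t,\sigma t';s^\delta)$ that starts at $se^{2\pi it}$. It consists of the two radial segments of $\gamma(t,t';s)$ and an arc across the open unit disc. So it is homotopic to $\gamma(t,t';s)$ in $\rs-M$, with ends fixed. By induction, the lift under $F^n$ of $\gamma(\sigma^nt,\sigma^nt';r)$ that starts at $r_ne^{2\pi it}$ ends at $r_ne^{2\pi it'}$.

Choose one angle in each component of $\T-A$, and draw the radius of the circle $|z|=r$ at each chosen angle. The complement of the legs is simply connected. Hence $\gamma(\sigma^nt,\sigma^nt';r)$ is homotopic in $\rs-M$ to a path $\beta_n$ made of two of these radii and at most two arcs of that circle.

Since $f^n\circ h_n=h_0\circ F^n$, some lift of $h_0(\beta_n)$ under $f^n$ joins $\phi(r_ne^{2\pi it})$ to $\phi(r_ne^{2\pi it'})$. The path $h_0(\beta_n)$ consists of a bounded number of subarcs of finitely many fixed arcs that avoid $P(f)$. By Proposition \ref{prop:shrink}, the diameter of its lift tends to zero. Hence $\phi(t)=\phi(t')$.

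\step{Step 4: If $R_t$ and $R_{t'}$ land together, then $t\sim t'$.} We shall prove that
\begin{equation}\label{eq:close}
d(\pi t,\pi t')\leq(|Z|+1)\rho=c.
\end{equation}
The same inequality then holds for $\sigma^nt$ and $\sigma^nt'$, whose rays also land together, and (A3) finishes the proof.

First, {\it at most $|Z|$ rays with angles in $A$ land at any one point.} Indeed, $f$ has no critical point in $J(f)$, so $\sigma^k$ is injective on the angles of the rays landing at a given point, and $\sigma^k(A)=Z$.

Divide each arc $h_0(\ell_b)$ into three closed subarcs. The {\it outer part} is the image of $\ell_b\cap\{|z|\geq r\}$. The {\it inner part} is a short arc ending at $h_0(b)$ and lying in the Fatou component of that point. The {\it middle part} is what lies between them, and it avoids $P(f)$.

The map $f^n$ sends $h_n(\ell_b)$ homeomorphically onto $h_0(\ell_{\sigma^nb})$, so $h_n(\ell_b)$ inherits such a division. Its outer part is the piece of $\overline{R_b}$ over $|z|\geq r_n$. Its middle part has diameter tending to zero by Proposition \ref{prop:shrink}, and therefore converges to the landing point $\phi(b)$.

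Each edge $e$ of $\mathcal G$ is mapped by $F$ homeomorphically onto a leg $\ell_b$; we say that $e$ {\it lies over} $b$. Thus $f$ maps $h_{n+1}(e)$ homeomorphically onto $h_n(\ell_b)$, and $h_{n+1}(e)$ is divided into three parts as well. Write $e_n$ for its middle part. Then $\diam e_n\to0$ and $f(e_n)\to\phi(b)$.

Let $t\neq t'$, let $x$ be the common landing point, and put $\lambda=R_t\cup\{x\}\cup R_{t'}$. This set lies in $\Omega\cup\{x\}$ and contains no vertex of $h_{n+1}(\mathcal G)$. We claim that {\it if $\lambda$ meets $h_{n+1}(e)$, then it meets $e_n$.} There are three other parts to consider.
\begin{itemize}
\item An inner part lies in the basin of a cycle other than the center of $\Omega$. So it misses $\lambda$.
\item The outer part of a spoke lies in the Fatou component containing the image of the hub. This component is not $\Omega$, since the center has no other preimage in $\Omega$. So this part also misses $\lambda$.
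\item The outer part of a leg $\ell_a$ meets $\lambda$ only if $a$ is $t$ or $t'$. In that case the point where it joins the middle part lies on $\lambda$.
\end{itemize}
This proves the claim.

Suppose that $e$ lies over $b$ and that $e_n$ meets $\lambda$ for infinitely many $n$. The only point of $\overline\lambda$ in $J(f)$ is $x$. Hence $e_n\to x$ along these values of $n$, and $\phi(b)=f(x)$.

Choose a neighborhood $O$ of $x$ on which $f$ is injective, and fix a large $n$. Every edge $e$ for which $h_{n+1}(e)$ meets $\lambda$ then has $e_n\subset O$, and lies over an angle $b\in A$ with $\phi(b)=f(x)$. There are at most $|Z|$ such angles $b$. Two edges over the same $b$ have disjoint middle parts with the same image, so they cannot both have their middle parts in $O$. Therefore $h_{n+1}^{-1}(\lambda)$ meets at most $|Z|$ edges of $\mathcal G$.

Near its two ends, the arc $h_{n+1}^{-1}(\lambda)$ is radial, at the angles $t$ and $t'$. By $(*)$ there is a chain of at most $|Z|+1$ rooms in which consecutive bases intersect, the first basis contains $t$, and the last contains $t'$. Each basis projects to a set of diameter at most $\rho$. This proves (\ref{eq:close}), and with it the theorem. \qed

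\subsection{Proof of Theorem \ref{thm:tuning}}

We look for a polynomial that shares a leaf with the Fatou component. The following proposition supplies it.

\begin{prop}[Critical chords]\label{prop:chords}
Let $C_1,\dots,C_m$ be finite subsets of $\T$ with disjoint hulls, each having at least two points. Suppose that $\sigma$ is injective and preserves cyclic order on each $C_i$, and that the sets $\sigma(C_i)$ have disjoint hulls. Then there are $\delta-1$ pairwise disjoint critical chords, with strictly preperiodic ends, which miss the hulls of the $C_i$.
\end{prop}

\pf The disjointness conditions persist when a critical chord is rotated slightly, so the ends can be made strictly preperiodic at the last moment. Rescale the domain of $\sigma$, so that $\sigma$ becomes the projection $\R/\delta\Z\to\R/\Z$. We use induction on $\delta$; for $\delta=1$ there is nothing to prove.

For $\delta\geq2$ it suffices to find one chord $[t,t+1]$ that misses all the hulls. We may then delete the arc $(t,t+1)$ together with the sets inside it, identify $t$ with $t+1$, and apply the inductive hypothesis to the resulting circle of length $\delta-1$. The chords so obtained can be rotated off the identified point.

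We may assume that $m\geq1$. The complementary arcs of each $C_i$ have non-integer lengths whose fractional parts add up to $1$. So at least one of them is longer than $1$. Among all such long arcs, for all $i$, choose a minimal one $(a,b)$.

A set $C_i$ that meets $(a,b)$ lies inside it. By minimality, its complementary arcs inside $(a,b)$ are shorter than $1$, so their total length is less than $1$. Thus $C_i$ spans a closed subarc of $(a,b)$ of length less than $1$. Let $\mathcal I$ be the family of maximal such subarcs; these are pairwise disjoint. We need $t\in(a,b-1)$ such that neither $t$ nor $t+1$ lies in a member of $\mathcal I$.

Suppose that there is no such $t$. Then $[a,b-1]$ is covered by the intervals $I$ and $I-1$, for $I\in\mathcal I$. The point $a$ lies in no $I$. So it lies in $[x-1,y-1]$ for some $[x,y]\in\mathcal I$, and $y-1<b-1$. The points just to the right of $y-1$ lie in no translated interval. Hence some $[x',y']\in\mathcal I$ satisfies $x'\leq y-1<y'$.

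Since $x'\leq y-1<x$, this interval is different from $[x,y]$, and so it ends before $x$. Also $x'>a\geq x-1$. Altogether,
\[ x-1<x'\leq y-1<y'<x. \]
The chords $[\sigma x,\sigma y]$ and $[\sigma x',\sigma y']$ therefore meet. They lie in the hulls of two different sets $\sigma(C_i)$, which is a contradiction. \qed

In the next two propositions, $\Omega$ is a component of period $p$ of any critically finite map $f$, and $\sim$ is its lamination. If $x\in\partial\Omega$ is periodic, then $f^p$ is a local homeomorphism along its orbit. Hence $\sigma$ is injective and preserves cyclic order on the classes of that orbit. By Proposition \ref{prop:length} these classes are finite, so their angles are periodic.

\begin{prop}[A periodic pinch]\label{prop:periodic}
If $\sim$ is nontrivial and $\sigma$ is injective on every class, then $\partial\Omega$ has a periodic pinched point.
\end{prop}

\pf By Proposition \ref{prop:length}, the orbit of a leaf accumulates only on leaves. So there is a recurrent leaf $(t,t')$. Let $x=\phi(t)$. If $x\in P(f)$, then $x$ is recurrent and has finite orbit, so it is periodic.

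Otherwise choose a closed disc $K$ about $x$ that avoids $P(f)$. Choose $s>1$ and disjoint closed arcs $I,I'$ about $t,t'$ such that $\phi$ maps the sectors $S,S'$ over them, in $\{1\leq|z|\leq s\}$, into $K$. Take a large $n$ with $\sigma^nt\in I$ and $\sigma^nt'\in I'$. Let $G$ be the branch of $f^{-pn}$ on $K$ that sends $f^{pn}(x)$ to $x$. By Proposition \ref{prop:shrink}, $G$ maps $K$ into its interior, so it has a unique fixed point.

Let $\psi$ be the branch of $z^{1/\delta^n}$ on $S$ that sends $\sigma^nt$ to $t$. For large $n$ it maps $S$ into $S$, and it fixes some $t_*\in I$. By uniqueness of lifts, $G\circ\phi=\phi\circ\psi$ on $S$. So $\phi(t_*)$ is the fixed point of $G$. The same argument gives $t_*'\in I'$ with $\phi(t_*')=\phi(t_*)$. \qed

The following argument appears in Section 5 of \cite{Pi} for a particular map.

\begin{prop}[Both sides are marked]\label{prop:sides}
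Let two distinct rays of $\Omega$ land at a periodic point $x$. Then each side of the Jordan curve $\kappa$ formed by their closures contains a point of $P(f)$.
\end{prop}

\pf Take an iterate $f^N$ that fixes both rays, and suppose that a side $H$ of $\kappa$ misses $P(f)$. Consider the branch of $f^{-N}$ on $H$ that fixes one of the rays. It extends continuously to $\overline H$ and fixes $x$. Since $f^N$ is injective near $x$, it fixes the other ray too. So it maps $H$ onto $H$.

By Montel's theorem, $H$ lies in the Fatou set. But $H$ contains an interval of rays. Only finitely many of them land at $x$, and the others land at points of $J(f)\cap H$. \qed

We now prove the theorem, in the notation used to define tuning. For $0<i<p$, two angles identified by $\phi_i$ are also identified by $\phi_{i+1}$. So $\Omega_0$ is not a Jordan domain. Let $\sim$ be its lamination.

\step{Case 1: $\sigma$ is injective on every class.} By Proposition \ref{prop:periodic}, there is a periodic pinched point $x$. The classes along its orbit under $f^p$ are permuted by $\sigma$ and satisfy the hypotheses of Proposition \ref{prop:chords}. Reflect the resulting chords by $t\mapsto-t$, and let $g$ be the polynomial given by Theorem \ref{thm:portrait}.

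If $(t,t')$ is a leaf in the class of $x$, then the external rays of $g$ of angles $-t$ and $-t'$ land together. In the tuning $F$, these rays, their landing point and $x$ form a Jordan curve $\gamma\subset\Omega_0\cup\{x\}$. Some iterate of $F$ maps $\gamma$ homeomorphically to itself, preserves its orientation, and has no critical point on it.

By Proposition \ref{prop:sides} applied to $g$, each side of $\gamma$ contains a point of $P(F)$ in $\Omega_0$. The curve $\gamma$ can be moved within $\Omega_0$ to the curve formed by the closures of $R_t$ and $R_{t'}$. So by Proposition \ref{prop:sides} applied to $f$, each side of $\gamma$ also contains a point of $P(f)$ outside $\Omega_0$. Such a point either belongs to $P(F)$, or is the center of some $\Omega_i$ with $i\neq0$. In the latter case $\Omega_i$ lies on the same side and meets $P(F)$.

Thus each side of $\gamma$ contains at least two points of $P(F)$. Pushing $\gamma$ slightly to one side gives an essential curve with an isotopic lift of degree one under an iterate of $F$.

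\step{Case 2: some leaf $(t,t')$ has $\sigma t=\sigma t'$.} Then $x=\phi_0(t)$ is a critical point of $f^p$ lying in $J(f)$. It is therefore strictly preperiodic, and so are $t$ and $t'$.

The chord $[t,t']$ cuts off arcs of lengths $k/\delta$ and $(\delta-k)/\delta$, for some integer $k$. These arcs hold $k-1$ and $\delta-k-1$ further disjoint nested critical chords, which we may take to have strictly preperiodic ends. Reflect these $\delta-1$ chords, and let $g$ be given by Theorem \ref{thm:portrait}. The rays of $g$ of angles $-t$ and $-t'$ land at a critical point.

Choose $n\geq1$ such that $\sigma^nt$ is periodic. In the tuning $F$, the closure of the ray of $g$ of angle $-\sigma^nt$ is an arc $\alpha$. It joins a point of $P(F)$ in $\Omega_0$ to the point $f^{pn}(x)\in P(F)$, and contains no other point of $P(F)$. Some iterate of $F$ maps $\alpha$ homeomorphically to itself and has no critical point on it. So the boundary of a thin neighborhood of $\alpha$ has an isotopic lift of degree one.

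This curve is essential, because $P(F)$ has at least four points. At least two lie in $\Omega_0$, since otherwise $g$ would be conjugate to $z^\delta$. At least two lie outside $\Omega_0$, since otherwise $P(f)$ would have at most two points, and $f$ would be conjugate to a power map, whose Fatou components are Jordan domains. \qed

\noindent{\bf Remark:} In both cases, two rays of $g$ close up through a pinched point of $\partial\Omega_0$ to form a Jordan curve. So the obstruction cannot be removed by collapsing the rays to points: the quotient would not be a sphere.

\section{Examples}\label{sec:examples}

\subsection{Finitely many pinches}

\noindent{\bf Proof of Corollary \ref{cor:finite}:} By Proposition \ref{prop:length} the classes are finite. So the graph of the lamination is the union of the diagonal and a finite forward invariant set of leaves. An orbit that stays close to the graph either stays close to the diagonal or shadows the orbit of a single leaf. Since $\sigma$ multiplies small distances by $\delta$, in both cases it lies on the graph. Thus (A3) holds, and Theorem \ref{thm:main} applies.

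A cactus can be drawn in the plane so that every edge borders the unbounded face. Walking once around that face presents it as the quotient of $\T$ by a lamination with finitely many leaves. For large $\delta$, a homeomorphism of the circle moves the ends of all these leaves to angles $k/(\delta-1)$, which are fixed by $\sigma$. Then (A1) and (A2) hold. \qed

For $\delta=2$, the single class $\{1/3,2/3\}$ gives a figure eight. This is the shape suggested by the pictures of the pseudo-basilicas in \cite{Pi}. A cactus other than the circle is not homeomorphic to any polynomial Julia set, since it has a finite nonzero number of branch points.

\subsection{A Cantor set of pinches}

Let $\delta=4$, and let $K$ be the set of angles all of whose digits in base four are $1$ or $2$. Then $K=-K=\sigma(K)$, and $K$ contains neither $0$ nor $1/2$. Declare $t\sim-t$ for $t\in K$. Conditions (A1) and (A2) are immediate.

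The graph is the disjoint union of the diagonal and the compact invariant set $\{(t,-t):t\in K\}$. An orbit that stays near the graph stays near one of these two sets. In the first case $\sigma^n(t-t')$ is always small, so $t=t'$. In the second case $\sigma^n(t+t')$ is always small, so $t'=-t$; moreover $\sigma^nt$ stays in $(1/4,3/4)$, so $t\in K$.

Hence the lamination is admissible, and it belongs to a fixed Fatou component. The boundary of this component is a chain of circles strung along a Cantor set, with one circle in each complementary interval and one at each end.

\subsection{The conditions cannot be dropped}

In the last example, replace $K$ by $K_0\cup(-K_0)$, where $K_0\subset K$ is an infinite minimal set. The resulting lamination satisfies (A1) and (A2), but it has no periodic leaf. By Proposition \ref{prop:periodic} it is not the lamination of a Fatou component of any critically finite map.

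For $\delta=2$, the single class $\{0,1/3,2/3\}$ satisfies (A1) and (A3), and $\sigma$ is injective on it. However, $\sigma$ reverses its cyclic order, so this lamination does not occur either.

\end{document}
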